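\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\let\hat\widehat

\title{A Counting Proof of the Efficiency of\\ Kernel Conformal Prediction Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei, Robins and Wasserman obtained an explicit rate at which the conformal
prediction region built from a kernel density estimator approaches the optimal
region. We give a short, self-contained proof of their theorem. It uses no
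empirical process theory, no uniform bound on the density estimator and no
estimate of the cut-off level. Bernstein's inequality, applied at one point at
a time, shows that the estimator is accurate at every observation and outside a
set of volume $1/n$. Two binomial counts then locate the region. The proof
covers rough kernels for which the estimator is not uniformly consistent.
\end{abstract}

\section{Introduction}

\subsection{Prediction regions, validity and efficiency}

Let $Y_1,Y_2,\ldots$ be independent observations from a distribution $P$ on
$\R^d$, and fix $\alpha\in(0,1)$. A set $C_n$ computed from $Y_1,\ldots,Y_n$ is
a \emph{valid} prediction region if
\begin{equation}\label{eq:valid}
\PP(Y_{n+1}\in C_n)\ge 1-\alpha\qquad\text{for every $P$ and every $n$.}
\end{equation}
One also wants $C_n$ to be small. Suppose that $P$ has a density $p$ with
respect to Lebesgue measure $\mu$, and write $G(u)=P\{y:p(y)\le u\}$. If $G$ is
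continuous at $t$ and $G(t)=\alpha$, then the level set
\[
C^{(\alpha)}=\{y:p(y)\ge t\}
\]
has the least volume among sets of probability $1-\alpha$. The
\emph{efficiency} of $C_n$ is judged by the loss
$\mu(C_n\triangle C^{(\alpha)})$.

\citet{LRW11}, hereafter LRW, constructed a valid region by using a kernel
density estimator as the score in conformal prediction \citep{VGS05}. Their
main result (Corollary 9 of that paper) concerns this region and two plug-in
approximations to it. For a $\beta$-smooth density with margin exponent
$\gamma$, all three have loss $O(r_n^\gamma+s_n)$ with probability
$1-O(n^{-\lambda})$, for any $\lambda>0$, where
\[
r_n=\left(\frac{\log n}{n}\right)^{\frac{\beta}{2\beta+d}},
\qquad s_n=\left(\frac{\log n}{n}\right)^{\frac12}.
\]

\subsection{This paper}

The original proof places the conformal region between two plug-in level sets,
estimates their random cut-off by inverting an empirical distribution function,
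and converts that estimate into a bound on the loss. It draws on two uniform
results: a Vapnik--Chervonenkis (VC) inequality over the level sets of $p$, and
the sup-norm bound of \citet{GG02} for the estimator $\hat p$, which rests on
Talagrand's inequality.

We prove the same theorem in two steps.
\begin{enumerate}
\item With high probability, the set where $|\hat p-p|$ exceeds a multiple of
$r_n$ contains no observation and has volume at most $1/n$. Both facts come
from one pointwise tail bound, taken conditionally on one observation.
\item A point belongs to the region when it outscores enough observations.
Outside the exceptional set, and outside a thin band around $\{p=t\}$, the
outcome is decided by the number of $p(Y_i)$ below each of two fixed levels.
\end{enumerate}
The only concentration inequality used is a crude form of Bernstein's, whose
two-line proof we include. The three regions are handled at once. The
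intermediate theorems of LRW on cut-offs and plug-in sets are not needed, and we
recover them afterwards in a few lines. Our assumptions are slightly weaker
than theirs, and they allow kernels for which the sup-norm bound is false
(Remark \ref{rem:kernel}).

\subsection{Related work}

The closest work is LRW and its journal version \citep{LRW13}. The regions and
the rate are theirs, as is the identity \eqref{eq:identity}, which underlies
their sandwiching lemma. \citet{LW14} extend the method to regression. Later
rates for calibrated level sets, such as those of \citet{SLW19} for
classification and \citet{Ohn26} for conditional highest-density sets, are
derived from sup-norm accuracy of the score. \citet[Chapter 5]{ABB24} give a
general account of the convergence of conformal sets to oracle sets.

Several of our ingredients are known. Margin conditions for level sets go back
to \citet{Pol95}. When the level is fixed in advance, \citet{AT07} and
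\citet{RV09} bound the expected loss by integrating pointwise exponential
inequalities. The latter also use $\int|\hat p|\le\int|K|$, with $K$ the
kernel, to control volume on an unbounded space. Bernstein's inequality is
applied to kernel estimates at the sample points by, among others,
\citet{BMT17}. Trapping a sample quantile by two binomial counts is classical
\citep[Section 2.3]{Ser80}. What we add is the observation that one conditional
bound controls both the observations and the exceptional volume, and that this
suffices for a level chosen from the same data.

Section \ref{sec:conformal} defines the regions and checks validity. Section
\ref{sec:rates} states the assumptions and the rates, and Section
\ref{sec:conclusion} concludes. The rates are proved in Section
\ref{sec:proofs}.

\section{Conformal prediction with a kernel score}\label{sec:conformal}

\subsection{The three regions}

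Let $K$ be a bounded Borel function on $\R^d$, let $h=h_n>0$, and put
$K_h(u)=h^{-d}K(u/h)$. The kernel estimator, and its version with a trial point
$y$ added to the sample, are
\[
\hat p(u)=\frac1n\sum_{i=1}^nK_h(u-Y_i),\qquad
\hat p^{\,y}(u)=\frac{n\hat p(u)+K_h(u-y)}{n+1}.
\]
Moving one observation changes $\hat p(u)$ by at most
\[
b=\frac{\sup K-\inf K}{nh^d}.
\]
Let $k=\lfloor(n+1)\alpha\rfloor$ and
$N(y)=\#\{i\le n:\hat p^{\,y}(Y_i)\le\hat p^{\,y}(y)\}$. The conformal region
of LRW retains $y$ when the p-value $(1+N(y))/(n+1)$ is at least $k/(n+1)$. Let
$T$ be the $k$th smallest of $\hat p(Y_1),\ldots,\hat p(Y_n)$, with $T=-\infty$
if $k=0$. The conformal region and its two plug-in approximations are
\[
\hat C^{(\alpha)}=\{N\ge k-1\},\qquad
L_n^-=\{\hat p\ge T\},\qquad L_n^+=\{\hat p\ge T-b\}.
\]

\subsection{A common form}

Each of these three sets can be written as
\begin{equation}\label{eq:form}
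C=\Bigl\{y:\ \#\{i\le n:\ \hat p(Y_i)\le\hat p(y)+e_i(y)\}\ge j\Bigr\},
\qquad |e_i(y)|\le b,\quad j\in\{k-1,k\}.
\end{equation}
For $L_n^-$ and $L_n^+$, take $j=k$ with $e_i=0$ and $e_i=b$, respectively. For
$\hat C^{(\alpha)}$, take $j=k-1$ and $e_i(y)=(K_h(0)-K_h(Y_i-y))/n$, since
then
\begin{equation}\label{eq:identity}
\frac{n+1}{n}\bigl(\hat p^{\,y}(y)-\hat p^{\,y}(Y_i)\bigr)
=\hat p(y)+e_i(y)-\hat p(Y_i).
\end{equation}
Once the values $\hat p(Y_i)$ are stored, \eqref{eq:form} tests membership in
$O(n)$ operations.

Validity follows from the usual exchangeability argument, which plays no part
in the proof of the rate.

\begin{lemma}\label{lem:valid}
The regions $\hat C^{(\alpha)}$ and $L_n^+$ satisfy \eqref{eq:valid}.
\end{lemma}

\begin{proof}
The scores $\sigma_i=\hat p^{\,Y_{n+1}}(Y_i)$, $i\le n+1$, are exchangeable.
Let $R_i=\#\{l:\sigma_l\le\sigma_i\}$. At most $k$ indices have $R_i\le k$,
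because the one among them with the largest score counts all of them. Hence
$\PP(R_{n+1}\le k)\le k/(n+1)\le\alpha$. As $R_{n+1}=1+N(Y_{n+1})$, the set
$\{N\ge k\}$ is valid. It lies in $\hat C^{(\alpha)}$ by definition, and in
$L_n^+$ by \eqref{eq:identity} and $e_i(y)\le b$.
\end{proof}

The inclusion $\hat C^{(\alpha)}\subseteq L_n^+$ stated by LRW is off by one
rank: for $k=1$ the left side is all of $\R^d$. Allowing both values of $j$ in
\eqref{eq:form} makes this immaterial, and our results also cover $\{N\ge k\}$.

\section{Asymptotic properties}\label{sec:rates}

\subsection{Conditions on the density, bandwidth and kernel}

\noindent\textbf{Assumption A1.}
\begin{enumerate}
\item[(a)] For some $\beta,L>0$ and every $y$, the density $p$ has a Taylor
polynomial $q_y$ of degree $\lfloor\beta\rfloor$ at $y$, and
$|p(x)-q_y(x)|\le L\|x-y\|^\beta$ for all $x$.
\item[(b)] There are $t,\gamma,c_1,c_2>0$ and $0<\epsilon_0\le t/2$ such that
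\[
c_1|\epsilon|^\gamma\le|G(t+\epsilon)-\alpha|\le c_2|\epsilon|^\gamma
\qquad\text{for }|\epsilon|\le\epsilon_0 .
\]
\item[(c)] The density $p$ is bounded.
\end{enumerate}

\noindent\textbf{Assumption A2.} $h\asymp(\log n/n)^{1/(2\beta+d)}$.

\medskip
\noindent\textbf{Assumption A3.} The bounded Borel function $K$ vanishes
outside $[-1,1]^d$, has $\int K=1$, and has $\int u^\nu K(u)\,du=0$ for all
multi-indices with $1\le|\nu|\le\beta$.

\medskip
These follow from A1--A3 of LRW. They also require $K(0)=\|K\|_\infty$, which
we do not use. In place of A1(b) they require
\[
c_1\le \frac{P\{t_-\le p\le t_+\}}{(t_+-t_-)^\gamma}\le c_2
\qquad\text{whenever }t-\epsilon_0\le t_-<t_+\le t+\epsilon_0,
\]
where $G(t)=\alpha$. The upper bound makes $G$ continuous near $t$, and $t>0$
because $G(0)=0$. Taking one endpoint equal to $t$, and decreasing $\epsilon_0$
if necessary, gives A1(b). We work with A1(b), the form found in \citet{LRW13},
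because a condition on all subintervals forces $\gamma=1$; see \citet{Ohn26}.

\subsection{Rates of convergence}

From now on, constants may depend on $\lambda,p,K,\alpha$ and the constants
implicit in A2, but not on $n$.

\begin{theorem}[Lei, Robins and Wasserman]\label{thm:main}
Assume A1--A3. For every $\lambda>0$ there is a constant $B$ such that, for
each $C\in\{\hat C^{(\alpha)},L_n^-,L_n^+\}$,
\begin{equation}\label{eq:rate}
\PP\left(\mu(C\triangle C^{(\alpha)})\ge
B\left(\frac{\log n}{n}\right)^{\frac{\beta\gamma}{2\beta+d}}
+B\left(\frac{\log n}{n}\right)^{\frac12}\right)=O(n^{-\lambda}).
\end{equation}
\end{theorem}

The next lemma is all we need to know about the density estimator.

\begin{lemma}[Exceptional set]\label{lem:D}
Assume A1(a), A1(c), A2 and A3. For every $\lambda>0$ there is a constant $A>0$
such that, with probability $1-O(n^{-\lambda})$, the set
\[
D=\{y:|\hat p(y)-p(y)|>Ar_n\}
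\]
contains none of $Y_1,\ldots,Y_n$ and has $\mu(D)\le1/n$.
\end{lemma}

Theorems 7 and 8 of LRW are by-products of the argument.

\begin{corollary}\label{cor:cutoff}
Assume A1--A3. The cut-off $\tau_n=T$ has the following property: for every
$\lambda>0$ there is a constant $B'$ with
$\PP(|\tau_n-t|\ge B'(r_n+s_n^{1/\gamma}))=O(n^{-\lambda})$. For any random
sequence $\tau_n$ with this property, the conclusion of Theorem \ref{thm:main}
holds for $C=\{\hat p\ge\tau_n\}$.
\end{corollary}

\begin{remark}\label{rem:kernel}
The set $D$ cannot be dispensed with. Let $d=\beta=1$, and let
$F\subset[-1,1]$ be a symmetric, closed, nowhere dense set of positive measure
that contains $0$. The kernel $K=\mathbf 1_F/\mu(F)$ satisfies A3 and
$K(0)=\|K\|_\infty$. The estimator vanishes off the closed nowhere dense set
$\bigcup_i(Y_i+hF)$, and $p$ is continuous. So the essential supremum of
$|\hat p-p|$ is at least $\|p\|_\infty$ for every sample. The uniform bound in
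Lemma 12 of LRW thus needs a further condition, such as the VC condition on $K$
in \citet{GG02}, which the usual kernels satisfy. Theorem \ref{thm:main} shows
that their main result is true without it.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

A conformal region depends on its score through comparisons with finitely many
observations, and its loss is a volume. It is therefore enough for the score to
be accurate at the observations and off a set of small volume, and pointwise
concentration delivers both. The counting argument below applies unchanged to
any other estimator that satisfies the conclusion of Lemma \ref{lem:D} and any
region of the form \eqref{eq:form} with $b=O(r_n)$.

\section{Proofs}\label{sec:proofs}

Throughout, $r=r_n$ and $s=s_n$. All claims are asymptotic, so we take $n$ to
be larger than a constant whenever needed.

\paragraph{Bernstein's inequality.}
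Let $S$ be a sum of independent centered variables, each at most $a$ in
absolute value, and let $\operatorname{Var}S\le v$. Then
\begin{equation}\label{eq:bern}
\PP\bigl(|S|>2\sqrt{vz}\bigr)\le2e^{-z}\qquad\text{if }z>0\text{ and }a^2z\le v.
\end{equation}
Indeed, put $\theta=\sqrt{z/v}\le1/a$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we
have $\E e^{\pm\theta S}\le e^{\theta^2v}=e^z$, and Markov's inequality gives
\eqref{eq:bern}.

\subsection{Proof of Lemma \ref{lem:D}}

Fix $y$. By A3, $\int K(u)q_y(y-hu)\,du=p(y)$. Hence
\[
|\E\hat p(y)-p(y)|\le Lh^\beta\!\int\|u\|^\beta|K(u)|\,du,\qquad
\operatorname{Var}\hat p(y)\le\frac{\|p\|_\infty\int K^2}{nh^d}.
\]
By A2, $h^\beta\asymp r$ and $1/(nh^d)\asymp r^2/\log n$. So, for a constant
$c$ not depending on $y$, the bias is at most $cr$, while the variance and $b$
are both at most $v=cr^2/\log n$. In particular $b\le r$.

Let $m=\lambda+2$. Apply \eqref{eq:bern} to $\hat p(y)-\E\hat p(y)$ with $a=b$
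and $z=m\log n$; this is allowed because $b^2z\le v\cdot cmr^2\le v$. We get
\[
\PP\bigl(|\hat p(y)-p(y)|>(c+2\sqrt{cm})\,r\bigr)\le2n^{-m}.
\]
By independence, conditioning on $Y_i=x$ amounts to replacing $Y_i$ by $x$,
which moves $\hat p(y)$ by at most $b\le r$. With $A=c+2\sqrt{cm}+1$, it
follows that
\begin{equation}\label{eq:key}
\PP(y\in D\mid Y_i=x)\le2n^{-m}\qquad\text{for all }x,y\in\R^d\text{ and }i\le n.
\end{equation}

Taking $y=x$ and averaging gives $\PP(Y_i\in D)\le2n^{-m}$. So $D$ contains an
observation with probability at most $2n^{1-m}$.

For the volume, every $y\in D$ satisfies
$Ar<p(y)+n^{-1}\sum_i|K_h(y-Y_i)|$. Integrate this over $D$, take expectations,
and apply \eqref{eq:key} to the $i$th term after conditioning on $Y_i$:
\[
Ar\,\E\mu(D)\le\frac1n\sum_{i=1}^n\int
\E\Bigl[\bigl(p(y)+|K_h(y-Y_i)|\bigr)\mathbf 1(y\in D)\Bigr]dy
\le2n^{-m}\Bigl(1+\int|K|\Bigr).
\]
Since $r\ge1/n$, Markov's inequality gives
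$\PP(\mu(D)>1/n)=O(n^{2-m})=O(n^{-\lambda})$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Define $\delta$ by $c_1n\delta^\gamma=2\sqrt{\lambda n\log n}+2$, so that
$\delta^\gamma=O(s)$, and consider the two binomial counts
\[
M_\pm=\#\{i\le n:p(Y_i)\le t\pm\delta\}.
\]
By A1(b), $\E M_+\ge n\alpha+c_1n\delta^\gamma$ and
$\E M_-\le n\alpha-c_1n\delta^\gamma$. Apply \eqref{eq:bern} to each centered
count with $a=1$, $v=n$ and $z=\lambda\log n$. As $|k-n\alpha|<1$, with
probability at least $1-4n^{-\lambda}$,
\begin{equation}\label{eq:counts}
M_-\le n\alpha-2<k-1\qquad\text{and}\qquad M_+\ge n\alpha+2>k.
\end{equation}
Let $E$ be the event that \eqref{eq:counts} and the conclusion of Lemma
\ref{lem:D} both hold. Then $\PP(E^c)=O(n^{-\lambda})$, and we argue on $E$.

Let $C$ have the form \eqref{eq:form}, let $y\notin D$, and put $\eta=(2A+1)r$.
No $Y_i$ lies in $D$ and $b\le r$, so for every $i$ the quantity
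$\hat p(y)+e_i(y)-\hat p(Y_i)$ is within $\eta$ of $p(y)-p(Y_i)$. Therefore:
\begin{itemize}
\item If $p(y)\ge t+\delta+\eta$, every index counted by $M_+$ is counted in
\eqref{eq:form}. Since $M_+>k$, we have $y\in C$.
\item If $p(y)\le t-\delta-\eta$, every index counted in \eqref{eq:form} is
counted by $M_-$. Since $M_-<k-1$, we have $y\notin C$.
\end{itemize}
In both cases $C$ agrees with $C^{(\alpha)}$ at $y$. Thus
\[
C\triangle C^{(\alpha)}\subseteq D\cup\{|p-t|<\delta+\eta\}.
\]
For $0<w\le\epsilon_0$ we have $p\ge t/2$ on $\{|p-t|<w\}$, so A1(b) gives
\begin{equation}\label{eq:band}
\mu\{|p-t|<w\}\le\frac2t\bigl(G(t+w)-G(t-w)\bigr)\le\frac{4c_2}{t}\,w^\gamma.
\end{equation}
Taking $w=\delta+\eta$, we conclude that on $E$
\[
\mu(C\triangle C^{(\alpha)})\le\frac1n+\frac{4c_2}{t}\,2^\gamma(\eta^\gamma+\delta^\gamma)
<B(r^\gamma+s)
\]
for a large enough constant $B$. This is \eqref{eq:rate}. \qed

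\subsection{Proof of Corollary \ref{cor:cutoff}}

On $E$, at least $M_+>k$ of the values $\hat p(Y_i)$ are at most
$t+\delta+Ar$, and no more than $M_-<k$ of them are at most $t-\delta-Ar$. Hence
$|T-t|\le\delta+Ar=O(s^{1/\gamma}+r)$. For any $\tau_n$, the definition of $D$
gives
\[
\{\hat p\ge\tau_n\}\triangle C^{(\alpha)}\subseteq
D\cup\{|p-t|<|\tau_n-t|+2Ar\},
\]
and the second claim follows from Lemma \ref{lem:D} and \eqref{eq:band}. \qed

\end{document}
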